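\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[Smooth limits without nef line bundles]
{A Fano manifold with a smooth limit\\ having no nontrivial nef line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We construct a toric Fano manifold which degenerates, in a smooth proper
family, to a variety with no nontrivial nef line bundle. Hence a smooth
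limit of Fano manifolds need not admit any nonconstant holomorphic map to a
K\"ahler manifold. In every dimension at least three, we also construct a
smooth complete toric variety which has no nontrivial nef line bundle and
is deformation equivalent to a projective toric manifold. In particular,
projectivity of a toric manifold is not determined by its diffeomorphism
type and its Chern classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The del Pezzo surface $\PP^1\times\PP^1$ degenerates smoothly to every
Hirzebruch surface of even degree. The nef cone shrinks in such a
degeneration, and the anticanonical class can leave it. This paper is
concerned with how far the nef cone can shrink in higher dimensions.

\begin{defn}
A compact complex manifold $Y$ is a {\em smooth limit} of Fano
(resp.\ projective) manifolds if it is the central fiber of a proper
holomorphic submersion onto a disc whose other fibers are all Fano
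(resp.\ projective).
\end{defn}

Hironaka \cite{hironaka} found a smooth limit of projective $3$-folds which
is not K\"ahler. Limits of Fano manifolds are more restricted. Their
anticanonical bundles are big by semicontinuity, so they are Moishezon. If
the limit is again Fano, then the nef cone does not change, by Wi\'sniewski
\cite{wisniewski}. Siu \cite{siu} and Hwang \cite{hwang} proved that a
projective space, or a quadric of dimension at least three, is its own only
smooth limit. Hwang and Mok \cite{hwangmok} proved the same for all
irreducible compact Hermitian symmetric spaces, assuming that the
deformation is K\"ahler. One would like to know whether limits of Fano
manifolds are automatically projective or, failing that, whether the
following much weaker statement holds.

\begin{que}\label{q1}
Does every smooth limit of Fano manifolds carry a nontrivial nef line
bundle?
\end{que}

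Our main result answers this in the negative, even when the general fiber
is a fixed toric Fano manifold.

\begin{thm}[Theorem \ref{fanothm}]\label{intro1}
Let $d=52$, or let $d$ be sufficiently large. Then there exist a smooth
toric Fano $d$-fold $X$ of Picard number $8$ and a smooth proper morphism
of varieties $\mathcal X\to\CC$ such that $\mathcal X_t\cong X$ for every
$t\neq0$, while $\mathcal X_0$ has no nontrivial nef line bundle. Every
holomorphic map from $\mathcal X_0$ to a K\"ahler manifold is constant.
\end{thm}

Smooth complete toric $3$-folds without nontrivial nef line bundles were
constructed by Fujino and Payne \cite{fp}. This leads to a second question,
which belongs to the topological classification of toric manifolds proposed
by Masuda and Suh \cite{ms} (see \cite{fgil} for recent progress).

\begin{que}\label{q2}
Is projectivity of a smooth complete toric variety determined by its
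deformation class, or even by its diffeomorphism type?
\end{que}

All smooth complete surfaces are projective. In every higher dimension the
answer is negative.

\begin{thm}[Theorem \ref{toricthm}]\label{intro2}
For any $d\ge3$ and $\rho\ge8$, there exists a smooth complete toric
$d$-fold of Picard number $\rho$ which has no nontrivial nef line bundle,
is a smooth limit of projective manifolds, and is deformation equivalent to
a smooth projective toric $d$-fold.
\end{thm}

We know of no earlier answer to either question. Our families are modeled
on known deformations of toric varieties: pencils of hypersurfaces in a
larger toric variety, as in Mavlyutov \cite{mavlyutov} and Laface--Melo
\cite{laface}, and the homogeneous deformations of Ilten--Vollmert
\cite{iv}. As in \cite{fp}, nef classes are excluded by adding up
inequalities until the sum vanishes. The point is to arrange that some of
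these inequalities come from curves which exist only on the central fiber.
The limit in Theorem \ref{intro1} is not claimed to be toric, and the
general fibers in Theorem \ref{intro2} are not claimed to be Fano.

Section \ref{prelim} recalls facts about nef classes and toric quiver
varieties, and proves a gluing lemma. In Section \ref{fanosec}, we
introduce the Fano manifold $X$ and bound its nef cone. Its degeneration is
constructed in Section \ref{degsec}. Section \ref{toricsec} treats toric
limits.

\section{Preliminaries}\label{prelim}

All varieties are defined over $\CC$. Our reference for toric geometry is
\cite{cls}. For a smooth complete variety $Y$, we call a class in
$H^2(Y,\RR)$ {\em nef} if its degree on every curve is nonnegative.

\begin{lem}\label{nomap}
Let $Y$ be a simply connected smooth complete variety whose only nef class
is $0$. Then every nef line bundle on $Y$ is trivial, and every holomorphic
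map from $Y$ to a K\"ahler manifold is constant.
\end{lem}

\begin{proof}
We have $H^1(Y,\mathcal O_Y)=0$ by the Hodge decomposition, and
$H^2(Y,\ZZ)$ is torsion free. So $\Pic(Y)$ injects into $H^2(Y,\RR)$. The
pull-back of a K\"ahler class by a holomorphic map is nef, hence zero. Such
a map therefore contracts every curve. By Chow's lemma any two points of
$Y$ lie on a connected curve, so the map is constant.
\end{proof}

Let $\Sigma$ be a smooth complete fan in $N_\RR$, with toric variety
$X_\Sigma$. Classes in $H^2(X_\Sigma,\RR)$ correspond to functions
$\phi:N_\RR\to\RR$ which are linear on each cone, modulo linear functions.
The class of $\phi$ is $\sum_v\phi(v)D_v$, where $v$ runs over the ray
generators. It is nef if and only if
\begin{equation}\label{subadd}
\phi(v+v')\le\phi(v)+\phi(v')\qquad\text{for all }v,v'\in N_\RR.
\end{equation}
An integral class is ample if and only if for each maximal cone $\sigma$
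there is a linear function $m_\sigma$ with $m_\sigma(v)=-\phi(v)$ for the
ray generators in $\sigma$, and $m_\sigma(v)>-\phi(v)$ for the other ray
generators. In that case \eqref{subadd} is strict whenever no cone contains
both $v$ and $v'$. The nef cone is rational polyhedral, and nef line
bundles are globally generated (see \cite[Chapter 6]{cls}).

Next, let $Q$ be a quiver without oriented cycles, with vertex set $Q_0$
and arrow set $Q_1$. Put
\[
\Lambda:=\Big\{\xi\in\ZZ^{Q_0}\ \Big|\ \sum_{i\in Q_0}\xi(i)=0\Big\},
\qquad G:=\Hom(\Lambda,\CC^*).
\]
For $u\in\RR^{Q_1}$, let $\partial u(i)$ be the sum of $u$ over the arrows
leaving $i$ minus its sum over the arrows entering $i$. Then $G$ acts on
$\CC^{Q_1}$ so that the monomial $z^u$ has weight $\partial u$. For
$S\subset Q_0$, we write $\xi(S):=\sum_{i\in S}\xi(i)$.

\begin{defn}
For $\xi\in\Lambda_\RR$, a {\em $\xi$-flow} is an element
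$u\in\RR_{\ge0}^{Q_1}$ with $\partial u=\xi$. We call $\theta\in\Lambda$
{\em generic} if $\theta(S)\ne0$ for every nonempty proper subset
$S\subset Q_0$. For generic $\theta$, a point $z\in\CC^{Q_1}$ is
{\em stable} if some $\theta$-flow is supported in
$\supp z:=\{a\in Q_1\mid z_a\neq0\}$.
\end{defn}

This is stability in the sense of geometric invariant theory. We use the
following standard facts.

\begin{prop}[{\cite{king}, \cite{ah}, \cite[Chapter 14]{cls}}]\label{quiver}
Let $\theta$ be generic, and suppose that a $\theta$-flow exists.
\begin{enumerate}
\item A point $z$ is stable if and only if $\theta(S)<0$ for every nonempty
proper subset $S$ which no arrow of $\supp z$ leaves. Every
$G$-equivariant automorphism of $\CC^{Q_1}$ preserves the stable locus.
\item $G$ acts freely on the stable locus. The quotient $X(Q,\theta)$ is a
smooth projective toric variety of dimension $\#Q_1-\#Q_0+1$.
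\item Each $\xi\in\Lambda$ defines a line bundle $L_\xi$ on $X(Q,\theta)$.
The bundle $L_\theta$ is ample, and the anticanonical bundle is
$L_{\partial(1,\ldots,1)}$.
\item If each coordinate vanishes at some stable point, then
$\xi\mapsto L_\xi$ identifies $\Lambda$ with the Picard group, and
$H^0(L_\xi)$ is spanned by the monomials of weight $\xi$.
\end{enumerate}
\end{prop}

Both of our constructions replace a compact part of a variety by another
one. The next lemma shows that this preserves properness.

\begin{lem}\label{glue}
Let $W$ be a variety which is proper over a variety $S$, and let
$U\subset W$ be open. Let $\pi:U\to B$ and $\pi':U'\to B$ be proper
surjective morphisms of varieties over $S$, and let $C\subsetneq B$ be a
closed subset which is proper over $S$. Suppose that we are given an
isomorphism
\[
U\setminus\pi^{-1}(C)\cong U'\setminus\pi'^{-1}(C)
\]
over $B$. Then gluing $W\setminus\pi^{-1}(C)$ and $U'$ by this isomorphism
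gives a variety $W'$ which is proper over $S$.
\end{lem}

\begin{proof}
The set $\pi^{-1}(C)$ is proper over $S$, so it is closed in $W$. Let
$\Gamma\subset U\times_BU'$ be the closure of the graph of the isomorphism.
The projections from $\Gamma$ to $U$ and $U'$ are proper and surjective,
and are isomorphisms over $B\setminus C$. Gluing $\Gamma$ to
$W\setminus\pi^{-1}(C)$, we obtain a scheme $\widetilde W$ with surjections
to $W$ and $W'$. They are proper, since properness is local on the target.
Thus $\widetilde W$ is proper over $S$. Being its image under a proper
surjection, $W'$ is separated and universally closed over $S$.
\end{proof}

\section{A toric Fano manifold with a narrow nef cone}\label{fanosec}

Let $Q$ be the quiver with nine vertices $a,b,c,k_1,k_2,k_3,l_1,l_2,l_3$
and with the $60$ arrows in Table \ref{arrows}. Each symbol there stands
for a group of parallel arrows.

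\begin{table}[htb]
\caption{The arrows of $Q$ ($j=1,2,3$).}\label{arrows}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
group & $x_j$ & $y_j$ & $p_j$ & $q_j$ & $r_j$ & $r_0$\\
\hline\hline
direction & $a\to k_j$ & $k_j\to b$ & $l_j\to k_j$ & $c\to k_j$
& $l_j\to b$ & $c\to b$\\ \hline
number & $4,3,3$ & $4,3,3$ & $7,7,7$ & $4,4,4$ & $1,1,1$ & $4$\\ \hline
\end{tabular}
\end{table}

For a point of $\CC^{Q_1}$, the same symbol denotes the vector of its
coordinates in the group. For a flow, it denotes the sum of its values on
the group. Put $\theta:=\partial(1,\ldots,1)$, that is,
\[
\theta(a)=10,\quad\theta(b)=-17,\quad\theta(c)=16,\quad
\theta(k_j)=-11,\quad\theta(l_j)=8.
\]
Table \ref{flows} lists three $\theta$-flows. Since $\theta$ is symmetric
in the indices $1,2,3$, permuting these indices gives further
$\theta$-flows.

\begin{table}[htb]
\caption{Three $\theta$-flows.}\label{flows}
\begin{tabular}{|c||c|c|c|c|c|c|}
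\hline
 & $x_j$ & $y_j$ & $p_j$ & $q_j$ & $r_j$ & $r_0$\\
\hline\hline
I & $10,0,0$ & $0,0,0$ & $0,8,8$ & $1,3,3$ & $8,0,0$ & $9$\\ \hline
II & $4,3,3$ & $1,0,0$ & $8,8,8$ & $0,0,0$ & $0,0,0$ & $16$\\ \hline
III & $5,5,0$ & $0,0,0$ & $0,0,8$ & $6,6,3$ & $8,8,0$ & $1$\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{isfano}
The weight $\theta$ is generic, and $X:=X(Q,\theta)$ is a smooth toric Fano
$52$-fold with $\Pic(X)\cong\Lambda\cong\ZZ^8$.
\end{lem}

\begin{proof}
Suppose that $\theta(S)=0$ for a nonempty proper subset $S$. Passing to the
complement, we may assume $b\notin S$. Then a sum of some of the numbers
$10,16,8,8,8$ equals $11$, $22$ or $33$, which is impossible. So $\theta$
is generic. Every arrow other than $r_1,r_2,r_3$ has a parallel arrow, and
flow II vanishes on these three. Hence each coordinate vanishes at some
stable point, and Proposition \ref{quiver} gives the rest.
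\end{proof}

We identify $H^2(X,\RR)$ with $\Lambda_\RR$.

\begin{prop}\label{narrow}
Every nonzero nef class $\xi$ on $X$ satisfies $\xi(a)+\xi(b)<0$.
\end{prop}

\begin{proof}
For any stable point $z$, there is a $\xi$-flow supported in $\supp z$.
Indeed, if $\xi$ is integral, then $L_\xi$ is globally generated, so some
monomial of weight $\xi$ is nonzero at $z$. A general nef class is a
nonnegative combination of integral ones.

Put $\alpha:=\xi(a)$ and $\beta:=-\xi(b)$. No arrow enters $a$, $c$ or
$l_j$, and none leaves $b$. Therefore
\begin{equation}\label{signs}
\alpha,\ \beta,\ \xi(c),\ \xi(l_j)\ \ge0.
\end{equation}
Now take for $z$ points whose supports are those of the flows in Table
\ref{flows}. From I, we get a $\xi$-flow with $x_2=x_3=y_1=0$. For this
flow, $-\xi(k_1)=x_1+p_1+q_1\ge x_1=\alpha$. From II, we get a $\xi$-flow
with $q_1=q_2=q_3=0$, and so $\xi(c)=r_0\le\beta$. From III, we get a
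$\xi$-flow with $p_1=p_2=0$, and so $\xi(l_1)+\xi(l_2)=r_1+r_2\le\beta$.
Permuting the indices, we obtain
\begin{equation}\label{three}
\xi(k_j)\le-\alpha,\qquad \xi(c)\le\beta,\qquad
\xi(l_i)+\xi(l_j)\le\beta\quad(i\neq j).
\end{equation}
The values of $\xi$ add up to zero. Hence
\[
\beta-\alpha=\xi(c)+\sum_j\xi(l_j)+\sum_j\xi(k_j)
\le\beta+\frac32\beta-3\alpha,
\]
that is, $4\alpha\le3\beta$.

Suppose that $\xi(a)+\xi(b)=\alpha-\beta\ge0$. Then $\alpha=\beta=0$. By
\eqref{signs} and \eqref{three}, we have $\xi(c)=\xi(l_j)=0$ and
$\xi(k_j)\le0$. As the values add up to zero, $\xi=0$.
\end{proof}

\section{The degeneration of the Fano manifold}\label{degsec}

In view of Proposition \ref{narrow}, it suffices to find a smooth limit of
$X$ containing a curve on which each $\xi$ has degree $\xi(a)+\xi(b)$.

Let $Q'$ be the quiver obtained from $Q$ by adding one arrow $w:a\to b$,
and put $Z:=X(Q',\theta)$ with the same $\theta$. Then $X$ is the divisor
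$\{w=0\}$ in $Z$. We write
\[
\mathbf x:=(x_1,x_2,x_3)\in\CC^{10},\qquad
\mathbf y:=(y_1,y_2,y_3,r_0,r_1,r_2,r_3)\in\CC^{17},
\]
and consider the $G$-invariant open set
\[
V:=\{w\neq0,\ p_j\neq0,\ q_j\neq0\text{ for }j=1,2,3\}\subset\CC^{Q'_1}.
\]

\begin{lem}\label{stableV}
Every stable point with $\mathbf x=0$ lies in $V$. A point of $V$ is stable
if and only if $\mathbf y\neq0$.
\end{lem}

\begin{proof}
For a flow on $Q'$ with $x_1=x_2=x_3=0$, the condition $\partial u=\theta$
is equivalent to
\[
w=10,\qquad r_0+\sum_{j=1}^3(y_j+r_j)=7,\qquad
p_j=8-r_j,\qquad q_j=3+r_j+y_j.
\]
So $w$, $p_j$ and $q_j$ are positive for every such flow, which proves the
first assertion. Moreover, the amount $7$ can be placed on any single arrow
of $Q$ entering $b$. Thus every point of $V$ with $\mathbf y\ne0$ is
stable. Finally, a $\theta$-flow vanishing on all arrows of $Q$ entering
$b$ would have $w=17$, whereas $w\le\theta(a)=10$.
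\end{proof}

Let $\Omega\subset\CC^{Q'_1}$ be the stable locus, and put
\[
\Omega^+:=(\Omega\cup V)\cap\{\mathbf x\neq0\}.
\]

\begin{prop}\label{flip}
The quotient $Z^+:=\Omega^+/G$ is a smooth complete variety, and
$\Omega^+\to Z^+$ is a principal $G$-bundle. Let
$\Pi:=\{\mathbf x=0\}\subset Z$ and $\Pi^+:=\{\mathbf y=0\}\subset Z^+$.
Then the following hold:
\begin{enumerate}
\item $Z\setminus\Pi=Z^+\setminus\Pi^+$, and $w$ vanishes nowhere on $\Pi$
or on $\Pi^+$.
\item $\Pi^+$ contains a curve $\ell$ such that
$(L_\xi\cdot\ell)=\xi(a)+\xi(b)$ for all $\xi\in\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
The vectors $p_j$ and $q_j$ define a $G$-invariant affine morphism
\[
V\to C:=(\PP^6)^3\times(\PP^3)^3.
\]
Let $B:=V/\!/G$ be the relative spectrum of the invariants over $C$. Over a
standard affine chart $O\subset C$, we can use $G$ to make $w$ and one
coordinate of each $p_j$ and $q_j$ equal to $1$. These seven arrows form a
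forest with two components, one of which has vertex set $\{a,b\}$. What is
left is $O\times\CC^{10}\times\CC^{17}$, with a residual $\CC^*$ acting by
weight $1$ on $\mathbf x$ and weight $-1$ on $\mathbf y$.

Consequently, $B$ is a bundle over $C$ whose fiber is the cone of
$10\times17$ matrices of rank at most one. We identify $C$ with the section
of vertices. The quotients
\[
U:=(V\cap\{\mathbf y\neq0\})/G\quad\text{and}\quad
U':=(V\cap\{\mathbf x\neq0\})/G
\]
are the two standard small resolutions of $B$. They are proper over $B$ and
map isomorphically over $B\setminus C$. By Lemma \ref{stableV}, $U$ is an
open subset of $Z$, and the preimage of $C$ in $U$ is $\Pi$. Gluing
$Z\setminus\Pi$ and $U'$ gives $\Omega^+/G$, which is complete by Lemma
\ref{glue}. On both pieces the quotient map is a principal bundle over a
smooth variety. This proves the first assertion and (1).

The locus $\Pi^+$ is a $\PP^9$-bundle over $C$, with homogeneous fiber
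coordinates $\mathbf x$. Let $\ell$ be a line in a fiber. The seven arrows
above, together with one arrow of $x_1$, form a spanning tree. So their
weights form a basis of $\Lambda$. The corresponding line bundles have
degrees $0,\ldots,0,1$ on $\ell$, and these are also the values of
$\xi(a)+\xi(b)$ on this basis.
\end{proof}

\begin{thm}\label{fanothm}
Let $d=52$ or $d\ge3592$. There exist a smooth toric Fano $d$-fold $X$ of
Picard number $8$ and a smooth proper morphism $\mathcal X\to\CC$ such that
$\mathcal X_t\cong X$ for $t\ne0$, and the only nef class on $\mathcal X_0$
is $0$. In particular, $\mathcal X_0$ has no nontrivial nef line bundle and
no nonconstant holomorphic map to a K\"ahler manifold.
\end{thm}

\begin{proof}
First, let $d=52$. The vectors $x_j$ and $y_j$ have the same length, so we
can put
\[
F:=\sum_{j=1}^3\sum_i x_{j,i}\,y_{j,i}.
\]
This polynomial has the same weight as $w$. Define
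\[
\mathcal X:=\{F=tw\}\subset Z^+\times\CC.
\]
It is proper over $\CC$. We have
$\partial(F-tw)/\partial y_{j,i}=x_{j,i}$, and $\mathbf x\neq0$ everywhere
on $\Omega^+$. Hence $\mathcal X$ is smooth over $\CC$.

Let $t\neq0$. On $\Pi$ and on $\Pi^+$ we have $F=0$ and $w\neq0$, so the
equation $F=tw$ has no solution on either locus. Thus $\mathcal X_t$ is
also the hypersurface $\{F=tw\}$ in $Z$. The $G$-equivariant substitution
$w\mapsto w-F/t$ induces an automorphism of $Z$ which carries this
hypersurface to $\{w=0\}=X$. We obtain an isomorphism
\begin{equation}\label{trivial}
\mathcal X\setminus\mathcal X_0\cong X\times\CC^*
\end{equation}
over $\CC^*$, compatible with the line bundles $L_\xi$.

By Ehresmann's theorem, $\mathcal X_0$ is diffeomorphic to $X$, and the
bundles $L_\xi$ identify $H^2(\mathcal X_0,\RR)$ with $\Lambda_\RR$. Let
$\xi$ be nef on $\mathcal X_0$. For a curve $\gamma\subset X$, the closure
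of $\gamma\times\CC^*$ under \eqref{trivial} is flat and proper over $\CC$.
Its central fiber is an effective $1$-cycle on which $\xi$ has the same
degree as on $\gamma$. Therefore $\xi$ is nef on $X$. On the other hand,
$\ell\subset\Pi^+\subset\mathcal X_0$, and so $\xi(a)+\xi(b)\ge0$.
Proposition \ref{narrow} gives $\xi=0$. Since $X$ is simply connected,
Lemma \ref{nomap} applies.

Next, let $d\ge3592$, and write $d+8=60n+h$ with $n\ge60$ and $0\le h<60$.
Multiply all the numbers in Table \ref{arrows} by $n$, and add $h$ arrows
to the group $q_1$. The new quiver has $d+8$ arrows. Its weight
$\theta':=\partial(1,\ldots,1)$ satisfies
$|\theta'(S)-n\theta(S)|\le h<n$. So $\theta'(S)$ and $\theta(S)$ have the
same sign for every nonempty proper subset $S$. By Proposition
\ref{quiver} (1), the stability of a point depends only on which groups of
coordinates are nonzero, and in the same way as before. This is all that
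Table \ref{flows} and the proof of Lemma \ref{stableV} were used for, and
$x_j$ and $y_j$ still have the same length. Hence the argument applies to
the new quiver, with only the lengths of the vectors changed.
\end{proof}

\begin{rem}
For $d=52$, we have
$(-K_{\mathcal X_0}\cdot\ell)=\theta(a)+\theta(b)=-7$. The family
$\mathcal X$ is a flip of the projective family
$\{F=tw\}\subset Z\times\CC$, whose central fiber is singular along
$\{\mathbf x=0,\ y_1=y_2=y_3=0\}$. The flip removes these singularities
without changing the other fibers.
\end{rem}

\section{Toric limits of projective manifolds}\label{toricsec}

Fix $d\ge3$. Let $e_1,\ldots,e_{d-2},f,g$ be a basis of $N\cong\ZZ^d$, and
put
\[
e_0:=-(e_1+\cdots+e_{d-2}),\qquad e:=e_1,\qquad \bar e:=-e.
\]
Let $\Delta$ be the fan of $\PP^{d-2}$ with ray generators
$e_0,\ldots,e_{d-2}$. Note that $\bar e$ is the sum of the elements of
$E:=\{e_0,\ldots,e_{d-2}\}\setminus\{e\}$. Put
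\[
v_1:=e-f,\qquad v_2:=e-g,\qquad v_3:=e-f-g,\qquad v_4:=-f-g.
\]
We start from the fan of $\PP^{d-2}\times\PP^2$, whose second factor has
ray generators $f,g,v_4$. We subdivide the cones $\langle e,g,v_4\rangle$,
$\langle e,f,v_4\rangle$ and $\langle e,v_4\rangle$, in this order, at the
sums $v_1$, $v_2$ and $v_3$ of their generators. Then we perform the flop
associated to
\[
v_1+v_2=e+v_3,
\]
which replaces $\langle e,v_3\rangle$ by $\langle v_1,v_2\rangle$. Let
$\Sigma$ be the resulting smooth complete fan. The flop serves to destroy
the fibration over $\PP^2$, in the spirit of Fujino--Sato \cite{fs}. The
cones $\sigma+\langle f,g\rangle$ $(\sigma\in\Delta)$ are untouched, so
$X_\Sigma$ contains $\PP^{d-2}\times\CC^2$ as an open subset.

\begin{defn}
For $1\le i\le r$, put
\[
u_j:=\begin{cases}f+jg&(0\le j<i),\\ f+jg-e&(i\le j\le r),\end{cases}
\qquad u_{r+1}:=g.
\]
Remove from $\Sigma$ the cones containing $\langle f,g\rangle$, and add the
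cones
\[
\sigma+\langle u_j,u_{j+1}\rangle\qquad(\sigma\in\Delta,\ 0\le j\le r)
\]
and their faces. We denote by $X_{r,i}$ the associated toric variety.
\end{defn}

The added cones form the fan of a $\PP^{d-2}$-bundle over the smooth
surface with ray generators $f,f+g,\ldots,f+rg,g$. This fan has the same
support and the same boundary cones as that of $\PP^{d-2}\times\CC^2$.
Hence $X_{r,i}$ is smooth and complete. Its Picard number is $r+5$.

\begin{lem}\label{proj}
$X_{1,1}$ is projective.
\end{lem}

\begin{proof}
Define $\phi$ by
\[
\phi(e_0)=7,\quad\phi(u_1)=-1,\quad\phi(v_1)=\phi(v_2)=3,\quad
\phi(v_3)=7,\quad\phi(v_4)=9,
\]
and $\phi=0$ on the other ray generators. First, let $d=3$. In the
coordinates $(x,y,z)=(m(e),m(f),m(g))$, the inequalities
$m(v)\ge-\phi(v)$ are
\[
0\le x\le7,\qquad 0\le y,z\le x+3,\qquad
x+1\le y+z\le x+7,\qquad y+z\le9.
\]
The fan and $\phi$ are invariant under exchanging $f$ and $g$. Up to this
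symmetry, the $14$ maximal cones are those in Table \ref{vertices}. At each
listed point, the three inequalities belonging to the cone are equalities,
and the others are strict. So $\phi$ is ample.

\begin{table}[htb]
\caption{The maximal cones of $X_{1,1}$ for $d=3$.}\label{vertices}
\begin{tabular}{|c|c||c|c|}
\hline
$\sigma$ & $m_\sigma$ & $\sigma$ & $m_\sigma$\\
\hline\hline
$\langle e,f,u_1\rangle$ & $(0,0,1)$ &
$\langle f,v_2,v_4\rangle$ & $(6,0,9)$\\ \hline
$\langle\bar e,f,u_1\rangle$ & $(7,0,8)$ &
$\langle v_2,v_3,v_4\rangle$ & $(2,4,5)$\\ \hline
$\langle e,f,v_2\rangle$ & $(0,0,3)$ &
$\langle e,v_1,v_2\rangle$ & $(0,3,3)$\\ \hline
$\langle\bar e,f,v_4\rangle$ & $(7,0,9)$ &
$\langle v_1,v_2,v_3\rangle$ & $(1,4,4)$\\ \hline
\end{tabular}
\end{table}

For general $d$, each maximal cone arises from one of these $14$ cones. If
$\bar e$ is a generator, we replace it by all the elements of $E$.
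Otherwise, we add all the elements of $E$ but one. Keep the same values of
$(x,y,z)$. The numbers $m(v)+\phi(v)$ $(v\in E)$ can be prescribed freely,
subject to their sum being $7-x$. In the first case this sum is zero, and
we make them all zero. In the second case it is positive, and we assign it
to the omitted element. Thus $\phi$ is again ample.
\end{proof}

\begin{prop}\label{nonef}
$X_{2,2}$ is not projective. For $r\ge3$, the only nef class on $X_{r,r}$
is $0$.
\end{prop}

\begin{proof}
Let $r\ge2$, and let $\phi$ be nef on $X_{r,r}$. Put
\[
\lambda:=\phi(e)+\phi(\bar e)\ge0,\qquad
\mu:=\phi(f)+\phi(g)+\phi(v_4).
\]
In each relation below, the terms on the right lie in a common cone. By
\eqref{subadd}, applying $\phi$ term by term gives an inequality in which
the left side is at least the right side. Adding the inequalities for
\begin{equation}\label{far}
\begin{aligned}
e+v_4&=v_3, & e+v_3&=v_1+v_2,\\
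\bar e+v_1&=g+v_4,\qquad & \bar e+v_2&=f+v_4,
\end{aligned}
\end{equation}
we get $2\lambda\ge\mu$. Adding those for
\begin{equation}\label{near}
\begin{aligned}
u_{j-1}+u_{j+1}&=2u_j\qquad(1\le j\le r-2),\\
u_{r-2}+u_r&=2u_{r-1}+\bar e,\\
u_{r-1}+g&=u_r+e,\\
u_r+v_4&=(r-1)g+\bar e
\end{aligned}
\end{equation}
with coefficients $j$, $r-1$, $r$ and $1$, respectively, we get
$\mu\ge r\lambda$. Hence $\mu=2\lambda=r\lambda$, and all the inequalities
used are equalities. Since no cone contains both $e$ and $v_4$, the class
$\phi$ is not ample.

Let $r\ge3$. Then $\lambda=\mu=0$. Subtracting a linear function, we may
assume that $\phi$ vanishes on $e_1,\ldots,e_{d-2},f,g$. Then
$\phi(e_0)=\phi(\bar e)=\lambda=0$ and $\phi(v_4)=\mu=0$. The equalities
from \eqref{far} give $\phi(v_1)=\phi(v_2)=\phi(v_3)=0$. Those from
\eqref{near}, read from the bottom, give
$\phi(u_r)=\cdots=\phi(u_1)=0$. So $\phi=0$.
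\end{proof}

\begin{prop}\label{family}
Fix $r\ge1$. For $1\le i\le r$, there exist smooth proper morphisms
$\mathcal X^{(i)}\to\CC$ with central fibers $X_{r,i}$ which are all
isomorphic over $\CC^*$. Moreover, $\mathcal X^{(1)}\to\CC$ is projective.
\end{prop}

\begin{proof}
Let $s,y$ be the coordinates of $\CC^2$ dual to $f,g$. Put
$B:=\CC^2\times\CC$, with last coordinate $t$, and $H:=\{y=0\}\subset B$.
Enumerate $0,1,\ldots,r-1$ as $c_1,\ldots,c_r$ so that $c_i=0$, and put
\[
C_j:=\{y=0,\ s=c_jt\}\subset H,\qquad C:=C_1\cup\cdots\cup C_r.
\]
Blow up $C_1,\ldots,C_r$ in this order, each time regarding $C_j$ as a
curve in the strict transform of $H$. This strict transform stays
isomorphic to $H$, since the centers are Cartier divisors on it. Let
$\mathcal S\to B$ be the result.

Each center is a section of a smooth morphism to $\CC$. So $\mathcal S$ is
smooth over $\CC$, and the blow-ups commute with restriction to the fibers.
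In particular, $\mathcal S_0$ is the toric surface with ray generators
$f,f+g,\ldots,f+rg,g$. Let $\mathcal E$ be the total transform on
$\mathcal S$ of the $i$-th exceptional divisor. It restricts to
$\sum_{j=i}^rD_{f+jg}$ on $\mathcal S_0$.

Let $U'\to\mathcal S$ be the bundle of lines in
$\mathcal O\oplus\mathcal O(\mathcal E)\oplus\mathcal O^{\oplus(d-3)}$,
whose summands correspond to $e_0,e_1,\ldots,e_{d-2}$. The canonical
section of $\mathcal O(\mathcal E)$ identifies $U'$ with
$U:=\PP^{d-2}\times B\subset X_\Sigma\times\CC$ over $B\setminus C$. Since
$C$ is finite over $\CC$, Lemma \ref{glue} gives a variety
$\mathcal X^{(i)}$ which is proper over $\CC$. Both of its pieces are
smooth over $\CC$. On the central fiber, the character dual to $e_1$ has a
simple pole over $D_{f+jg}$ for $j\ge i$, and has order zero there for
$j<i$. So the central fiber is $X_{r,i}$.

Over $\CC^*$, the centers are disjoint, so their order does not matter.
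There $\mathcal E$ is the exceptional divisor over $\{s=y=0\}$ for every
$i$. Hence the families are isomorphic over $\CC^*$.

Finally, let $i=1$. Then $U'$ is pulled back from the first blow-up, which
is a constant family. Blowing up commutes with flat base change, so
$\mathcal X^{(1)}$ is obtained from $X_{1,1}\times\CC$ by $r-1$ blow-ups.
It is projective over $\CC$ by Lemma \ref{proj}.
\end{proof}

\begin{thm}\label{toricthm}
Let $d\ge3$ and $r\ge3$. The smooth complete toric $d$-fold $X_{r,r}$ of
Picard number $r+5$ has no nontrivial nef line bundle. It is a smooth limit
of projective manifolds, and it is deformation equivalent to the projective
toric manifold $X_{r,1}$. In particular, there is a diffeomorphism between
$X_{r,r}$ and $X_{r,1}$ which preserves the Chern classes.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{nonef} and Lemma
\ref{nomap}. By Proposition \ref{family}, the fiber
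$\mathcal X^{(r)}_t\cong\mathcal X^{(1)}_t$ is projective for $t\ne0$, and
so is $\mathcal X^{(1)}_0=X_{r,1}$. Applying Ehresmann's theorem to the two
families gives the diffeomorphism. It preserves the Chern classes because
they are restrictions of those of the relative tangent bundles.
\end{proof}

\begin{rem}
The pair $X_{2,2}$, $X_{2,1}$ answers Question \ref{q2} already in Picard
number $7$. We have not determined the smallest possible Picard numbers, or
the smallest dimension in Theorem \ref{fanothm}. We also do not know
whether a non-projective toric manifold can be a smooth limit of Fano
manifolds.
\end{rem}

\end{document}
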